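# A short proof of Bowen's formula for intrinsically transversal solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Bortolotti and da Silva states that every stable section of an intrinsically transversal solenoid over $\mathbb T^l$ has the dimension $d_0$ given by Bowen's formula, provided that the contraction and expansion rates satisfy three inequalities. We give a short, elementary and self-contained proof. It uses only two consequences of those inequalities: $d_0\le1$, and a bunching condition on the base map.

## 1. Introduction

### Setting

Let $E\subset\mathbb R^p$ and $F\subset\mathbb R^d$ be bounded convex open sets, and let $V=\mathbb T^l\times E\times F$. Let
$$T(x,y,z)=(\varphi(x),\nu(x,y),\psi(x,y,z))$$
be $C^2$ near $\overline V$ and injective on $V$, with $T(\overline V)\subset V$. Assume that $\varphi$ is expanding of degree $N\ge2$, that $D_y\nu$ is conformal, and that
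$$\|D_z\psi\|<\lambda:=\|D_y\nu\|<1\quad\text{on }\overline V .$$

The attractor is $\Delta=\bigcap_nT^n(\overline V)$, and $\Delta(x)$ is its section over $x\in\mathbb T^l$. Put $\rho(x,y,z)=(x,y)$. Over a small ball in $\mathbb T^l$, the components of $\Delta$ are graphs. The attractor is *intrinsically transversal* if the $\rho$-images of any two distinct such components are transversal.

Let $d_0$ be the zero of the topological pressure $s\mapsto P(s\log\lambda)$ of $T|_\Delta$. Write $\underline\lambda=\inf\lambda$ and $\overline\lambda=\sup\lambda$. The extreme expansion rates are
$$\underline\beta=\big(\sup\|(D\varphi)^{-1}\|\big)^{-1},\qquad \overline\beta=\sup\|D\varphi\|.$$
(In [3], $\underline\beta$ is printed without the outer brackets, but it is used throughout as the minimal expansion rate.)

**Theorem A** (Bortolotti–da Silva [3]). *Suppose that $\Delta$ is intrinsically transversal and*
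$$\overline\lambda<N^{-\max\{l,2\}},\qquad 
\overline\lambda<\Big(\overline\beta^{\,l}\,\underline\beta^{\frac{2\log N}{\log(\underline\beta/\overline\lambda)}-l}\Big)^{\frac{2\log\underline\lambda}{\log N}},\qquad 
\overline\beta^{\,l}<N^{1/2}\underline\beta^{\,p}.\tag{H}$$
*Then, for every $x\in\mathbb T^l$, the Hausdorff and box dimensions of $\Delta(x)$ and of $\rho(\Delta(x))$ all equal $d_0$.*

### Previous work

Bothe [1] introduced intrinsic transversality and proved the formula for strongly contracting three-dimensional solenoids. Simon [15] applied it to the Smale–Williams solenoid. Still in dimension three, Hasselblatt–Schmeling [6] and Mohammadpour–Przytycki–Rams [13] weakened the contraction hypothesis to "thinness", meaning that the contraction is stronger than the expansion.

Over higher-dimensional tori, [2] treats almost every section and [3] treats every section. Ren [14] and Galli–Passaglia–Ulliana [5] replace transversality by other conditions, for a circle base and a constant linear contraction.

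The only proof of Theorem A that I know is the one in [3], which follows Bothe. It encloses the overlaps in tubular neighbourhoods and counts the Markov rectangles that meet them. It then deletes these rectangles to form sub-attractors, estimates their dimension, and carries the estimate to other sections by unstable holonomies. The upper bound is taken from [2].

### What is new

The proof below does not locate or count overlaps, and it needs no Markov partition, holonomy estimate or ergodic theorem. It consists of four lemmas, the first of which collects routine facts and includes the upper bound. It also gives a stronger theorem.

**Theorem 1.** *Suppose that $\Delta$ is intrinsically transversal and*
$$\|D\varphi(x)\|\,\|D\varphi(x)^{-1}\|^2<1\quad\text{for all }x.\tag{B}$$
*Then, for every $x\in\mathbb T^l$,*
$$\min\{1,d_0\}\le\dim_H\rho(\Delta(x))\le\overline{\dim}_B\,\Delta(x)\le d_0 .$$

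Condition (B) is automatic when $D\varphi$ is conformal with norm greater than $1$. No relation between the contraction and the expansion is assumed.

*Theorem 1 implies Theorem A.* The first inequality in (H) gives $d_0\le\log N/\log(1/\overline\lambda)<1/2$. Since $N=\int|\det D\varphi|\le\overline\beta^{\,l}$, the third gives $\underline\beta>1$. Hence the bracket $R$ in the second is at least $(\overline\beta/\underline\beta)^l$. Taking logarithms in the second inequality gives
$$\frac{\log R}{\log N}<\frac{\log\overline\lambda}{2\log\underline\lambda}\le\frac12 .$$
Thus $(\overline\beta/\underline\beta)^l<N^{1/2}\le\overline\beta^{\,l/2}$. This says $\overline\beta<\underline\beta^2$, which implies (B). Finally, $\rho$ is Lipschitz, so the Hausdorff, lower box and upper box dimensions of both sets lie between the two middle terms in Theorem 1. ∎

### The idea

Regard the projected unstable leaves as points of a function space. A projected section is then the image of this set under evaluation at a point.

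Suppose that a measure on the leaves has exponent $t\approx d_0$ on cylinders and exponent $s<t$ in every section. Transversality forces its exponent in the function space to exceed $s$. The elementary proof of Marstrand's projection theorem, run scale by scale, passes part of this gain to all sections over some small ball. Every section contains a copy of a section over that ball. So $s$ can be increased until it reaches $\min\{1,d_0\}$.

Applying Marstrand's theorem scale by scale, to get a bound that survives perturbation of the projection, is an idea of Hochman and Shmerkin [8]. The one-scale estimate is a weighted form of Kaufman's argument [9]. That separation turns a dimension deficit into a gain at finer scales is an idea of Hochman [7]. Related dimension increments appear in [16, 10, 11]. Those works and [7] use additive combinatorics, which we avoid because the preimages of each base point are dense.

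## 2. Coding and the upper bound

We assume the hypotheses of Theorem 1. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $T$ unless stated otherwise.

Lift $\varphi$ to a diffeomorphism $\tilde\varphi$ of $\mathbb R^l$. There is an integer matrix $\Lambda$ with $\tilde\varphi(x+k)=\tilde\varphi(x)+\Lambda k$ for $k\in\mathbb Z^l$. Choose representatives $k_1,\dots,k_N$ of $\mathbb Z^l/\Lambda\mathbb Z^l$ and put $g_i(x)=\tilde\varphi^{-1}(x+k_i)$. Modulo $\mathbb Z^l$, these are the $N$ preimages of $x$. By (B) there is $\eta<1$ such that, at every point,
$$\|Dg_i\|\le\|(Dg_i)^{-1}\|\,\|Dg_i\|^2\le\eta.\tag{1}$$

Fix a closed ball $X$ that each $g_i$ maps into itself. Let $K\subset X$ be the nonempty compact set with $K=\bigcup_ig_i(K)$. The image of $K$ in $\mathbb T^l$ contains all iterated preimages of its points, and these are dense. Hence $K$ projects onto $\mathbb T^l$ and has positive Lebesgue measure. It suffices to study sections over $x\in K$.

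Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$. For a word $w=w_1\dots w_n$, let $[w]\subset\Sigma$ be its cylinder and let $g_w=g_{w_n}\circ\dots\circ g_{w_1}$. The $y$-component of $T^n$, from the fibre over $g_wx$ to the fibre over $x$, is
$$\nu_{x,w}=\nu(g_{w_1}x,\cdot)\circ\nu(g_{w_1w_2}x,\cdot)\circ\dots\circ\nu(g_wx,\cdot):\overline E\to\overline E .$$
Put $\lambda_w=\max_{x\in X,\,y\in\overline E}\|D\nu_{x,w}(y)\|$. The empty word has $\lambda_w=1$.

For $0<r\le1$, let $W(r)$ be the set of words with $\lambda_w\le r$ that have no proper prefix with this property. Their cylinders partition $\Sigma$.

**Lemma 2.**

(a) *$\|D\nu_{x,w}(y)\|\asymp\lambda_w$. Hence $\lambda_{uv}\asymp\lambda_u\lambda_v$, and $\lambda_w\asymp r$ for $w\in W(r)$.*

(b) *There is $\varepsilon_0>0$ such that $|\nu_{x,w}(y)-\nu_{x,w}(y')|\asymp\lambda_w|y-y'|$ whenever $|y-y'|\le\varepsilon_0$. Hence the $\nu_{x,w}$-preimage of a ball of radius $r\lambda_w$ is covered by $O(1)$ balls of radius $r$.*

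(c) *$\#W(r)\asymp r^{-d_0}$.*

(d) *$\overline{\dim}_B\,\Delta(x)\le d_0$ for every $x$.*

*Proof.* (a) By conformality, $\|D\nu_{x,w}(y)\|$ is the product of the values of $\lambda$ along an orbit of length $n=|w|$. Two orbits with the same $w$ are at distance $\lesssim\overline\lambda^k+\eta^{n-k}$ at time $k$. These distances have bounded sum, and $\log\lambda$ is Lipschitz.

(b) Taylor's formula and conformality give
$$|\nu(x,y)-\nu(x,y')|=\lambda(x,y)\,|y-y'|\,\big(1+O(|y-y'|)\big).$$
Multiply these along the orbit, where the distance at time $k$ is at most $\overline\lambda^k\varepsilon_0$. For the second claim, cut $\overline E$ into $O(1)$ pieces of diameter at most $\varepsilon_0$.

(c) The fibres are contracted and $\varphi$ is expanding, so the pressure can be computed, as usual, by summing over the preimages of one base point. By (a), this gives
$$P(s\log\lambda)=\lim_n\frac1n\log\sum_{|w|=n}\lambda_w^s.$$
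Thus $Z_n=\sum_{|w|=n}\lambda_w^{d_0}$ satisfies $Z_n^{1/n}\to1$ and $Z_{m+n}\asymp Z_mZ_n$. Fekete's lemma, applied in both directions, gives $Z_n\asymp1$. For large $n$,
$$1\asymp Z_n\asymp\sum_{w\in W(r)}\lambda_w^{d_0}Z_{n-|w|}\asymp r^{d_0}\,\#W(r).$$

(d) By compactness, $\|D_z\psi\|\le\zeta\lambda$ for some $\zeta<1$. Let $(u_k,v_k)\in\mathbb R^p\times\mathbb R^d$ be the successive images of a unit vector tangent to a fibre, and let $\ell_k$ be the values of $\lambda$ along its orbit. Then
$$|u_{k+1}|=\ell_k|u_k|,\qquad |v_{k+1}|\le C|u_k|+\zeta\ell_k|v_k|.$$
By induction, $|u_n|+|v_n|\lesssim\ell_0\cdots\ell_{n-1}$. So $T^{|w|}(\{g_wx\}\times\overline E\times\overline F)$ has diameter $\lesssim\lambda_w$. These sets, for $w\in W(r)$, cover $\Delta(x)$. Now apply (c). ∎

### The leaves

Let $a\in\Sigma$ and $x\in X$. As $w$ runs through the prefixes of $a$, the sets in the proof of (d) shrink to a point $(x,f_a(x),z_a(x))$. These points make up $\Delta(x)$, and
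$$f_{wa}(x)=\nu_{x,w}\big(f_a(g_wx)\big).\tag{2}$$

The function $f_a$ is a uniform limit of functions obtained from a constant by the graph transforms $f\mapsto\nu(g_i,f\circ g_i)$. By the chain rule, a transform turns bounds $M_1,M_2$ on the first and second derivatives into
$$C+\overline\lambda M_1\qquad\text{and}\qquad C(1+M_1)^2+\overline\lambda M_2.$$
So the approximating functions are uniformly bounded in $C^2$. By Arzelà–Ascoli, each $f_a$ is $C^1$, the derivatives $Df_a$ are uniformly bounded and uniformly Lipschitz, and $a\mapsto f_a\in C^1(X)$ is continuous.

Since $T$ is injective, distinct sequences give disjoint graphs of $(f_a,z_a)$. Over a small ball these graphs are the components of $\Delta$. Intrinsic transversality therefore implies
$$|f_a(x)-f_b(x)|+\|Df_a(x)-Df_b(x)\|>0\qquad(a\ne b,\ x\in X).\tag{3}$$
This is the only consequence of transversality that we use.

## 3. Transversality at every scale

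Give $\Sigma$ the metric $\operatorname{dist}(a,b)=\max_X|f_a-f_b|$. By (2), $\operatorname{diam}[w]\lesssim\lambda_w$. Let $a\wedge b$ be the longest common prefix of $a$ and $b$, and put $\kappa=1+\log\overline\beta/\log(1/\overline\lambda)$.

**Lemma 3.** *Let $a\ne b$ and $G=f_a-f_b$. Then:*

(i) *$|G(x')|\lesssim|G(x)|+|x-x'|\operatorname{dist}(a,b)$ for all $x,x'\in X$;*

(ii) *$\operatorname{Leb}\{x\in X:|G(x)|\le r\}\lesssim r/\operatorname{dist}(a,b)$ for all $r>0$;*

(iii) *$\operatorname{dist}(a,b)\gtrsim\lambda_{a\wedge b}^{\kappa}$.*

*Proof.* Fix $n_0$ with $\overline\lambda^{n_0}\operatorname{diam}E\le\varepsilon_0$. Let $w$ be $a\wedge b$ with its last $n_0$ letters removed, or the empty word if $a\wedge b$ is shorter than that. Write $a=wa'$ and $b=wb'$, and put
$$H=f_{a'}-f_{b'},\qquad h=H\circ g_w .$$
Either $w$ is empty or $|H|\le\varepsilon_0$. In both cases, (2) and Lemma 2(b) give $|G|\asymp\lambda_w|h|$ pointwise.

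The pairs $(a',b')$ that differ within their first $n_0+1$ letters form a compact set. So (3) gives $|H|+\|DH\|\gtrsim1$, and therefore
$$J:=|h|+\|Dh\|\gtrsim\|(Dg_w)^{-1}\|^{-1}\ge\overline\beta^{-|w|}.\tag{4}$$

We show that $J$ is constant up to a bounded factor. By (1), $\|(Dg_v)^{-1}\|\,\|Dg_v\|^2\le\eta^{|v|}$ for every word $v$. For $\mathcal N_v=(Dg_v)^{-1}D^2g_v$, the chain rule reads
$$\mathcal N_{vi}=\mathcal N_v+(Dg_v)^{-1}(\mathcal N_i\circ g_v)(Dg_v,Dg_v).$$
Hence $\|\mathcal N_w\|\lesssim\sum_k\eta^k\lesssim1$. Since $DH$ is Lipschitz, almost everywhere we have
$$D^2h=(D^2H\circ g_w)(Dg_w,Dg_w)+Dh\,\mathcal N_w.$$
Using (4), this gives $\|D^2h\|\lesssim\|Dg_w\|^2+\|Dh\|\lesssim J$. So $\log J$ is $O(1)$-Lipschitz, and $J\asymp J_0$ on $X$ for some number $J_0>0$.

It follows that $h$ and $Dh$ are $O(J_0)$-Lipschitz. We can therefore cut $X$ into $O(1)$ convex pieces, on each of which either $|h|\gtrsim J_0$ or one fixed partial derivative satisfies $|\partial_jh_i|\gtrsim J_0$. Integrating along coordinate lines gives
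$$\operatorname{Leb}\{|h|\le r\}\lesssim r/J_0 .$$
Taking $r=\max|h|$ shows that $\max|h|\asymp J_0$. Thus $\operatorname{dist}(a,b)\asymp\lambda_wJ_0$.

Now (i) follows from the Lipschitz bound on $h$, and (ii) from the last display. By (4),
$$\operatorname{dist}(a,b)\gtrsim\lambda_w\overline\beta^{-|w|}\ge\lambda_w^\kappa\ge\lambda_{a\wedge b}^\kappa,$$
which is (iii). ∎

Take a sufficiently fine finite net $\{x_j\}$ in $X$. Absorbing the last term of (i) gives $\operatorname{dist}(a,b)\asymp\max_j|f_a(x_j)-f_b(x_j)|$. So evaluation on the net, rescaled and translated, is a bi-Lipschitz embedding
$$\Phi:(\Sigma,\operatorname{dist})\to[0,1)^L,$$
where $L\geq 1$ depends only on $T$.

## 4. The lower bound

For $x\in K$, $y\in\mathbb R^p$ and $r>0$, put
$$S_x(y,r)=\{a\in\Sigma:|f_a(x)-y|\le r\}.$$
By (2) and Lemma 2(b), for every word $v$,
$$\{a:va\in S_x(y,r\lambda_v)\}\ \text{ is covered by $O(1)$ sets }S_{g_vx}(y',r).\tag{5}$$

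Let $s\ge0$ and $t>0$. Call a probability measure $m$ on $\Sigma$ **$(s,t)$-good** if there is $C$ such that
$$m[w]\le C\lambda_w^t\qquad\text{and}\qquad m\big([w]\cap S_x(y,r\lambda_w)\big)\le Cr^s\,m[w]\tag{6}$$
for all words $w$ and all $x\in K$, $y\in\mathbb R^p$, $r>0$. A good measure stays good if $s$ or $t$ is decreased.

Take $w$ empty in (6). The mass distribution principle shows that, if an $(s,t)$-good measure exists, then
$$\dim_H\rho(\Delta(x))\ge s\quad\text{for every }x.\tag{7}$$

Call the pair $(s,t)$ **attainable** if there is $C$ such that, for arbitrarily small $r$, some probability measure $\mu=\mu_r$ on $\Sigma$ satisfies
$$\mu[w]\le Cr^t\quad(w\in W(r)),\qquad \mu(S_x(y,r))\le Cr^s\quad(x\in K,\ y\in\mathbb R^p).\tag{8}$$

**Lemma 4 (one scale suffices).** *If $(s,t)$ is attainable and $0<\alpha<1$, then an $(\alpha s,\alpha t)$-good measure exists.*

*Proof.* Take $r$ and $\mu$ as in (8), and call the words in $W(r)$ blocks. Let $m$ be the law of an infinite concatenation of independent blocks, where $w$ has probability $\mu[w]$. By Lemma 2(a) there is $c\in(0,1]$, independent of $r$, such that $\lambda_{vw}\ge cr\lambda_v$ for every word $v$ and block $w$.

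Given $v,x,y$, consider the blocks $w$ for which $[vw]$ meets $S_x(y,r\lambda_v)$. Each such $[w]$ has diameter $\lesssim r$ and meets the set in (5). These cylinders therefore lie in the union of $O(1)$ sets $S_{g_vx}(y',r)$, so their total probability is $\lesssim Cr^s$.

Fix $r$ so small that this total is always at most $(cr)^{\alpha s}$, which is automatic if $s=0$, and that each block has probability at most $(cr)^{\alpha t}$. If $v$ is a concatenation of $k$ blocks, then
$$m[v]\le(cr)^{k\alpha t}\le\lambda_v^{\alpha t}.$$
Applying the bound on the total probability to each of the next $j$ blocks in turn gives
$$m\big([v]\cap S_x(y,(cr)^j\lambda_v)\big)\le(cr)^{j\alpha s}\,m[v]\qquad(j\ge0).$$
This proves (6), with exponents $(\alpha s,\alpha t)$, for concatenations of blocks.

Any cylinder $[w]$ is a disjoint union of boundedly many such cylinders $[v]$ with $\lambda_v\asymp\lambda_w$, the constants now depending on the fixed $r$. So (6) holds for all words. ∎

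**Lemma 5 (improvement).** *Suppose that an $(s,t)$-good measure exists, with $s<\min\{1,t\}$. Then $(s',t)$ is attainable, where*
$$s'=s+\frac{(1-s)(t-s)}{4\kappa L}.$$

*Proof.* Let $m$ be the good measure. Put
$$\theta=\frac{1-s}{2L},\qquad \sigma=s(1-\theta),\qquad\text{so that }L\theta+\sigma<1.$$
Let $\delta$ be the reciprocal of a large integer, to be fixed in Step 3. Constants may now depend on $m,s,t$, but not on $\delta$, $k$ or $n$.

A *$k$-cell* is the $\Phi$-preimage of a half-open grid cube of side $\delta^k$. The cells form nested partitions of $\Sigma$, and a $k$-cell has diameter $\lesssim\delta^k$. Let $Q_k(a)$ be the $k$-cell containing $a$, so that $Q_0(a)=\Sigma$. For $m$-almost every $a$, define the conditional probabilities
$$\omega_k(a)=m\big(Q_{k+1}(a)\mid Q_k(a)\big),\qquad q_k(x,a)=m\big(S_x(f_a(x),C_0\delta^{k+1})\mid Q_k(a)\big).$$
The constant $C_0$ depends only on $T$ and is specified in Step 4.

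**Step 1: cells have small mass.** Let $Q$ be an $n$-cell. By Lemma 3(iii), its elements share a prefix $w$ with $\lambda_w\lesssim\delta^{n/\kappa}$. Also, $Q$ lies in a set $S_x(y,O(\delta^n))$. So (6) gives
$$m(Q)\lesssim(\delta^n/\lambda_w)^s\lambda_w^t\lesssim\delta^{n(s+(t-s)/\kappa)}.\tag{9}$$

**Step 2: one scale.** Choose $x$ uniformly in $K$ and, independently, $a$ with law $m$. We claim that
$$\mathbb E\big[q_k\,\omega_k^{-\theta}\big]\lesssim\delta^\sigma\qquad(k\ge0).\tag{10}$$

Fix a $k$-cell $Q$ of positive measure. Let $Q^*$ be the union of the cylinders $[w]$, $w\in W(\delta^k)$, that meet $Q$. Each such cylinder meets $O(1)$ of the $k$-cells, so $\sum_Qm(Q^*)\lesssim1$.

For $b\in Q$ and $R\ge1$, let
$$B_R(b)=\{a\in Q:\operatorname{dist}(a,b)\le R\delta^{k+1}\}.$$
Summing (6) over the cylinders that form $Q^*$ gives $m(B_R(b))\lesssim(R\delta)^sm(Q^*)$. The set $B_R(b)$ meets $O(R^L)$ of the $(k+1)$-cells, so $\int_{B_R(b)}\omega_k^{-1}\,dm\lesssim R^Lm(Q)$. By Hölder's inequality,
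$$\int_{B_R(b)}\omega_k^{-\theta}\,dm\lesssim R^{L\theta+\sigma}\delta^\sigma m(Q^*).$$

For $a,b\in Q$, Lemma 3(ii) gives
$$\mathbb P_x\big(|f_a(x)-f_b(x)|\le C_0\delta^{k+1}\big)\lesssim\sum_{R=1,2,4,\dots}R^{-1}\,\mathbf 1_{B_R(b)}(a).$$
Multiply by $\omega_k(a)^{-\theta}$, integrate in $a$ over $Q$, and average in $b$ with respect to $m(\cdot\mid Q)$. By Fubini,
$$\mathbb E\big[\mathbf 1_Q(a)\,q_k\,\omega_k^{-\theta}\big]\lesssim\delta^\sigma m(Q^*)\sum_{R=1,2,4,\dots}R^{L\theta+\sigma-1}\lesssim\delta^\sigma m(Q^*).$$
Summing over $Q$ proves (10).

**Step 3: choosing a base point.** Let $n\ge1$ and average (10) over $0\le k<n$. By Fubini and Markov's inequality, there are $x^*\in K$ and a set $A\subset\Sigma$ with $m(A)\ge1/2$ on which
$$\frac1n\sum_{k<n}q_k(x^*,a)\,\omega_k(a)^{-\theta}\lesssim\delta^\sigma .$$
We have $\prod_{k<n}\omega_k(a)=m(Q_n(a))$. So the arithmetic–geometric mean inequality and (9) give
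$$\prod_{k<n}q_k(x^*,a)\le\big(C_1\delta^{\,s+\theta(t-s)/\kappa}\big)^n\qquad(a\in A),$$
with $C_1$ independent of $\delta$ and $n$. Since $\theta(t-s)/\kappa=2(s'-s)$, we can now fix $\delta$, independently of $n$, so small that
$$\prod_{k<n}q_k(x^*,a)\le\delta^{ns'}\qquad(a\in A).\tag{11}$$

**Step 4: multiplying the scales.** We claim that
$$m\big(A\cap S_x(y,\delta^n)\big)\le\delta^{ns'}\quad\text{for all $y$ and all $x\in K$ with }|x-x^*|\le\delta.\tag{12}$$

Write $S=S_x(y,\delta^n)$. Let $U_k$ be the union of the $k$-cells that meet $S$, and put $\tau_k(a)=m(U_{k+1}\mid Q_k(a))$. The functions $\tau_0,\dots,\tau_k$ are constant on each $k$-cell $Q$, and $m(U_{k+1}\cap Q)=\tau_k\,m(Q)$. Integrating out one scale at a time therefore gives
$$\int_{U_n}\frac{dm}{\tau_0\cdots\tau_{n-1}}\le\int_{U_{n-1}}\frac{dm}{\tau_0\cdots\tau_{n-2}}\le\dots\le1.\tag{13}$$

Let $a\in S$, $k<n$ and $b\in U_{k+1}\cap Q_k(a)$. Then $|f_a(x)-f_b(x)|\lesssim\delta^{k+1}$ and $\operatorname{dist}(a,b)\lesssim\delta^k$. By Lemma 3(i),
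$$|f_a(x^*)-f_b(x^*)|\le C_0\delta^{k+1}$$
for a constant $C_0$ depending only on $T$. This is the constant used to define $q_k$. Hence $\tau_k(a)\le q_k(x^*,a)$ for almost every $a\in S$.

By (11), the first integrand in (13) is at least $\delta^{-ns'}$ almost everywhere on $A\cap S\subset U_n$. This proves (12).

**Step 5: reaching every section.** Fix $j$ with $\eta^j\operatorname{diam}K\le\delta$. Since $K=\bigcup_{|u|=j}g_u(K)$, some word $u$ of length $j$ has $x^*\in g_u(K)$. Then $|g_ux-x^*|\le\delta$ for every $x\in K$.

Let $\mu$ be the law of $ua$, where $a$ has law $m(\cdot\mid A)$, and put $r=\lambda_u\delta^n$. By (5) and (12),
$$\mu(S_x(y,r))\lesssim\delta^{ns'}\qquad(x\in K,\ y\in\mathbb R^p).$$
If $w\in W(r)$ and $\mu[w]>0$, then $w=uv$ with $\lambda_v\lesssim\delta^n$. Hence $\mu[w]\le2m[v]\lesssim\delta^{nt}$.

Finally, $\delta^n\le\underline\lambda^{-j}r$, and $j$ does not depend on $n$. So (8) holds for $(s',t)$ with a constant independent of $n$, and $r\to0$ as $n\to\infty$. ∎

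**Proof of Theorem 1.** The upper bound is Lemma 2(d).

Let $I$ be the set of $s\ge0$ such that an $(s,t)$-good measure exists for every $t\in(0,d_0)$. Giving equal mass to the cylinders of $W(r)$ shows, by Lemma 2(c), that $(0,d_0)$ is attainable. So $0\in I$ by Lemma 4.

Suppose that $s\in I$ and $s<\min\{1,d_0\}$. Apply Lemma 5 and then Lemma 4, with $t$ close to $d_0$ and $\alpha$ close to $1$. This shows that $I$ contains every nonnegative number smaller than
$$s+\frac{(1-s)(d_0-s)}{4\kappa L}.$$
Hence $\sup I\ge\min\{1,d_0\}$, and (7) completes the proof. ∎

## 5. Two remarks

**The whole attractor.** If $d_0\le1$ in Theorem 1, then $\Delta$ and $\rho(\Delta)$ have Hausdorff and box dimension $l+d_0$. This recovers Corollary B of [3].

The lower bound follows from the slicing inequality $\int^*\mathcal H^s(Y_x)\,dx\le C\,\mathcal H^{l+s}(Y)$, where $Y_x$ are the vertical sections of a set $Y\subset\mathbb R^l\times\mathbb R^p$ [12, Theorem 7.7]. For the upper bound, the functions $z_a$ are uniformly Lipschitz, by the same chain-rule estimate as for $f_a$. So $\Delta$ lies within $O(r)$ of $\#W(r)\asymp r^{-d_0}$ uniformly Lipschitz graphs.

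**The case $p<l$.** The counting argument in [3, Lemma 3.1] needs an explicit quantity $\mu_0$ to be smaller than $\log\overline\lambda/(2\log\underline\lambda)$. When $p<l$, this does not follow from (H). For example, take $l=3$, $p=2$, $\varphi(x)=2x$, $\overline\lambda=2^{-100}$ and $\underline\lambda=2^{-200}$. Then (H) holds, but
$$\mu_0=\frac{1/6+3/197}{1/2+3/197}>\frac13>\frac14=\frac{\log\overline\lambda}{2\log\underline\lambda}.$$
The proof above covers these parameters too.
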